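\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\F}{\mathcal F}

\title[Tur\'an numbers of prisms]{On the Tur\'an Number of the Hexagonal Prism and of Prisms over Graphs with Feedback Vertex Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prism over a graph $H$ is the Cartesian product $H\sq K_2$. Gao, Janzer, Liu and Xu proved that $\ex(n,C_{2\ell}\sq K_2)=\Theta(n^{3/2})$ for $\ell\geq4$, and left the hexagonal prism open. We show that $\ex(n,C_6\sq K_2)=\Theta(n^{3/2})$. More generally, if $H$ is a $C_4$-free bipartite graph on $h$ vertices with feedback vertex number at most one, then $\ex(n,H\sq K_2)\leq C\sqrt h\,n^{3/2}$ for an absolute constant $C$. For theta graphs with paths of length three, this is sharp in both $h$ and $n$.

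We also obtain the bound $O(n^{3/2})$ for a family with unbounded feedback vertex number, namely when $H$ arises from a bipartite multigraph by replacing every edge with a path of length three.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. For bipartite $H$, even its order of magnitude is rarely known. The basic example is $\ex(n,C_4)=\Theta(n^{3/2})$, see~\cite{KST,ERS}, and much work has gone into deciding which other graphs have Tur\'an number $O(n^{3/2})$. Erd\H{o}s and Simonovits conjectured that no graph of minimum degree three does. Janzer~\cite{Janzer} disproved this.

Cartesian products are natural test cases. Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} showed that the product of a nontrivial tree and a nontrivial path has Tur\'an number $\Theta(n^{3/2})$; see~\cite{WangYang,Zhao} for recent work on products of trees. The \emph{prism} $H\sq K_2$ consists of two disjoint copies of $H$ and a perfect matching joining corresponding vertices. Prisms over cycles are $3$-regular. The first bipartite one is the cube $C_4\sq K_2$, for which Erd\H{o}s and Simonovits~\cite{ES} proved the bound $O(n^{8/5})$. Gao, Janzer, Liu and Xu~\cite{GJLX} proved that
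\[
\ex(n,C_{2\ell}\sq K_2)=\Theta(n^{3/2})\qquad\text{for every }\ell\geq4,
\]
and left the case $\ell=3$ as an open problem. To our knowledge it has remained open.

We settle this case as part of a theorem about a whole class of graphs. The \emph{feedback vertex number} (FVN) of a graph is the least number of vertices that meet all of its cycles. Extending a method of Bukh and Tait~\cite{BT}, Liu and Yang~\cite{LY} recently proved that $\ex(n,H)=O(n^{1+1/k})$ for every connected bipartite graph $H$ with FVN one and girth $2k$. We carry their embedding scheme over to prisms.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $H$ is a $C_4$-free bipartite graph on $h$ vertices with feedback vertex number at most one, then for all $n$,
\[
\ex(n,H\sq K_2)\leq C\sqrt h\,n^{3/2}.
\]
\end{theorem}

The exponent is best possible whenever $H$ has an edge, since $H\sq K_2$ then contains $C_4$. The factor $\sqrt h$ cannot be improved in general either. Let $\theta_{3,t}$ be the union of $t$ internally disjoint paths of length three with common ends, so that $\theta_{3,2}=C_6$.

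\begin{coro}\label{hexagon}
For all $n>t\geq2$ we have $\ex(n,\theta_{3,t}\sq K_2)=\Theta(\sqrt t\,n^{3/2})$, with absolute implied constants. In particular,
\[
\ex(n,C_6\sq K_2)=\Theta(n^{3/2}).
\]
\end{coro}

Thus a $3$-regular graph on only twelve vertices has Tur\'an number $O(n^{3/2})$. The assumption that $H$ is $C_4$-free cannot be dropped from Theorem~\ref{main}. Indeed, $K_{2,t}$ has FVN one, while $K_{2,t}\sq K_2$ is the generalized cube called $E_{3,t}$ in~\cite{LY}, whose Tur\'an number is $\Theta(n^{8/5})$ for large $t$; see~\cite{JMY,LY}.

Our second result concerns graphs whose FVN can be arbitrarily large.

\begin{theorem}\label{subdivision}
Let $F$ be a bipartite multigraph with at least one edge, and let $H$ be obtained from $F$ by replacing its edges with internally disjoint paths of length three. Then $\ex(n,H\sq K_2)=\Theta(n^{3/2})$.
\end{theorem}

We prove Theorem~\ref{main} in Section~2. As in~\cite{GJLX}, we work with edges of the host graph, two of which are linked if they are opposite sides of a $4$-cycle. A walk of length three in this structure is a ladder with four rungs, and two ladders that share exactly their end rungs form a hexagonal prism. Following~\cite[Propositions~2.4 and~2.5]{LY}, we clean a family of ladders until every initial segment has many continuations and every ladder can be rerouted between its ends. We then grow $H$ from its feedback vertex.

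The difficulty is that the count is critical. At average degree $C\sqrt n$, a pair of end rungs may be joined by only a constant number of ladders on average, and all of them could pass through one vertex. The new ingredient is a weighting that rules this out. Weights built from reciprocals of codegrees already appear in~\cite{BJST}. Here we take one diagonal from each of the three squares of a ladder, alternating between the two sides of the host graph. We then keep only the ladders that satisfy four inequalities between codegrees. These ladders carry a constant proportion of the weight, and those with given ends and a given inner vertex have weight at most $4$.

Section~3 contains the proof of Theorem~\ref{subdivision} and the lower bound in Corollary~\ref{hexagon}.

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminary Lemmas}

We write $N(x,y)=N(x)\cap N(y)$ and $c(x,y)=|N(x,y)|$, allowing $x=y$. Fix the absolute constants
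\[
\gamma=\frac1{1920},\qquad \varepsilon=\frac{\gamma^2}{32},\qquad
\eta=\frac{\varepsilon^2\gamma^4}{256},\qquad \beta=\eta^3.
\]
The only external result needed for our upper bounds is the following form of the Erd\H{o}s--Simonovits regularization lemma.

\begin{lemma}[Lemma~2.3 of~\cite{CL}, with $\alpha=1/2$]\label{regularize}
There is an $n_0$ such that, for $n\geq n_0$ and $A\geq1$, every $n$-vertex graph with at least $An^{3/2}$ edges has a nonempty bipartite subgraph $G$ with $e(G)\geq\frac A{10}v(G)^{3/2}$ whose minimum degree is at least $\gamma$ times its maximum degree.
\end{lemma}

For $M\geq28/\beta$, an \emph{$M$-host} is a nonempty bipartite graph $G$ on $n$ vertices, with all degrees in $[\gamma\Delta,\Delta]$, where the maximum degree $\Delta$ satisfies
\begin{equation}\label{host}
\Delta^2\geq16Mn/\gamma^2.
\end{equation}
Since $n\geq\Delta$, this implies $\Delta\geq M$. The subgraph in Lemma~\ref{regularize} has maximum degree at least $\frac A5v(G)^{1/2}$. Hence, with $C_0=\max\{n_0,20/\gamma\}$,
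\begin{equation}\label{findhost}
\text{every $n$-vertex graph with at least $C_0\sqrt M\,n^{3/2}$ edges contains an $M$-host.}
\end{equation}
(For $n<n_0$ there is no such graph.) For the rest of this section, $G$ is an $M$-host.

A \emph{rung} is an ordered pair $(a,b)$ of adjacent vertices. There are at most $n\Delta$ rungs. Two rungs $(a,b)$ and $(a',b')$ are \emph{linked} if $ab'$ and $a'b$ are edges.

\begin{lemma}\label{rungs}
Let $H$ be bipartite. Suppose that the vertices $v$ of $H$ are assigned pairwise vertex-disjoint rungs $(a_v,b_v)$, and that adjacent vertices receive linked rungs. Then $G$ contains $H\sq K_2$.
\end{lemma}

\begin{proof}
Send the first and second copies of $v$ to $a_v$ and $b_v$ if $v$ is in the first colour class of $H$, and to $b_v$ and $a_v$ otherwise.
\end{proof}

A \emph{ladder} is a sequence $L=(e_0,e_1,e_2,e_3)$ of rungs $e_i=(a_i,b_i)$ in which consecutive rungs are linked. Equivalently, $a_ib_j$ is an edge whenever $|i-j|\leq1$. Its vertices need not be distinct. The \emph{weight} of $L$ is
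\begin{equation}\label{weight}
w(L)=\frac1{c(b_0,b_1)\,c(a_1,a_2)\,c(b_2,b_3)},
\end{equation}
and the weight of a family of ladders is the sum of the weights of its members. We call $L$ \emph{wide} if the three codegrees in~\eqref{weight} are all at least $M$.

The ladders are exactly the outcomes of the following eight successive choices:
\begin{equation}\label{order}
\begin{gathered}
a_0\in V(G),\quad b_0\in N(a_0),\quad b_1\in N(a_0),\quad a_1\in N(b_0,b_1),\\
a_2\in N(b_1),\quad b_2\in N(a_1,a_2),\quad b_3\in N(a_2),\quad a_3\in N(b_2,b_3).
\end{gathered}
\end{equation}

\begin{lemma}\label{exposure}
Fix one of the last seven positions in~\eqref{order}. For each choice of the earlier vertices, prescribe a set of at most $s$ vertices. Then the wide ladders whose vertex in this position lies in the prescribed set have total weight at most $sn\Delta^4/M$.
\end{lemma}

\begin{proof}
Sum over the vertices in the reverse of the order~\eqref{order}. Each of $a_1,b_2,a_3$ ranges over a set whose size is one of the denominators in~\eqref{weight}. Together with that denominator it contributes a factor at most $1$, or at most $s/M$ if it is the restricted vertex. Each of $b_0,b_1,a_2,b_3$ contributes at most $\Delta$, or at most $s\leq s\Delta/M$ if it is the restricted vertex. Finally, $a_0$ contributes $n$.
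\end{proof}

\subsection{Growing a Graph with FVN One}

Let $H$ be a connected $C_4$-free bipartite graph, and let $u$ be a vertex such that $H-u$ is a forest. Define the \emph{level} $\lambda(v)$ of each vertex as follows. The vertex $u$ has level $0$, and its neighbours have level $1$. The other vertices in the colour class of $u$ have level $2$. All remaining vertices have level $3$.

Every edge joins consecutive levels. As $H$ is $C_4$-free, a vertex of level $2$ has at most one neighbour of level $1$. The following is a vertex-by-vertex version of the decomposition in~\cite[Proposition~2.4]{LY}.

\begin{prop}\label{growth}
Starting from $S=\{u\}$, one can reach $S=V(H)$ by steps of the following two types.
\begin{enumerate}[(a)]
\item Add a vertex $v$ that has exactly one neighbour $v'$ in $S$, where $\lambda(v)=\lambda(v')+1$.
\item Add a vertex $v$ of level $2$ that has exactly one neighbour $v'$ in $S$, where $\lambda(v')=3$. If $v$ has a neighbour $x$ of level $1$, add $x$ at the same time; the only neighbour of $x$ in $S$ is $u$.
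\end{enumerate}
\end{prop}

\begin{proof}
We maintain two properties. First, $S$ meets each component of $H-u$ in a connected or empty set. Second, if a vertex of level $2$ lies in $S$, then so does its neighbour of level $1$, if it has one.

Suppose that a component of $H-u$ is disjoint from $S$. Since $H$ is connected, this component contains a vertex of level $1$, which we add by a step of type~(a).

Otherwise, if $S\neq V(H)$, some $v\notin S$ has a neighbour $v'\in S\setminus\{u\}$. By the first property, and since $H-u$ is a forest, $v'$ is its only neighbour in $S\setminus\{u\}$. If $\lambda(v)=\lambda(v')+1$, then $v$ is not adjacent to $u$, and we make a step of type~(a).

If $\lambda(v)=\lambda(v')-1$, then the second property forces $\lambda(v')=3$ and $\lambda(v)=2$. A neighbour $x$ of $v$ of level $1$ is not in $S$, because $x\neq v'$. It has no neighbour in $S\setminus\{u\}$, because that would close a cycle in $H-u$. So we can make a step of type~(b). In every case both properties are preserved.
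\end{proof}

\subsection{Key Embedding Proposition}

The next proposition is a weighted analogue, for ladders, of~\cite[Proposition~2.5]{LY}.

\begin{prop}\label{key}
Let $s$ be a positive integer with $M\geq28s/\beta$. Let $\F$ be a family of wide ladders in $G$, each with eight distinct vertices. Assume that the following conditions hold.
\begin{enumerate}[(1)]
\item We have $w(\F)\geq\beta n\Delta^4$.
\item For all rungs $e,e'$ and every vertex $x$, the ladders in $\F$ with $e_0=e$, $e_3=e'$ and $x\in\{a_1,b_1,a_2,b_2\}$ have total weight at most $4$.
\end{enumerate}
Then there is a subfamily $\F^*\subseteq\F$ with $w(\F^*)\geq\beta n\Delta^4/2$ such that, for every $L\in\F^*$ and every set $W$ of at most $s$ vertices, the following hold.
\begin{enumerate}
\item[(P1)] For each $j\in\{0,1,2\}$, some ladder in $\F^*$ has the same rungs $e_0,\dots,e_j$ as $L$, and its rung $e_{j+1}$ avoids $W$.
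\item[(P2)] Some ladder in $\F^*$ has the same rungs $e_0$ and $e_3$ as $L$, and its rungs $e_1$ and $e_2$ avoid $W$.
\end{enumerate}
Moreover, $G$ contains $H\sq K_2$ for every $C_4$-free bipartite graph $H$ with FVN at most one and $2v(H)\leq s$.
\end{prop}

\begin{proof}
Starting with $\F$, apply the following operations to the current family for as long as possible.
\begin{enumerate}[(i)]
\item If (P1) fails for some $L$, $W$ and $j$, delete all ladders with the same rungs $e_0,\dots,e_j$ as $L$.
\item If (P2) fails for some $L$ and $W$, delete all ladders with the same rungs $e_0$ and $e_3$ as $L$.
\end{enumerate}
Each operation deletes $L$, so the process stops. Let $\F^*$ be the remaining family. It satisfies (P1) and (P2).

An initial segment $(e_0,\dots,e_j)$ is used in operation~(i) at most once, so it determines the corresponding set $W$. Every ladder deleted by that operation has $a_{j+1}\in W$ or $b_{j+1}\in W$. Both of these vertices come after $e_0,\dots,e_j$ in~\eqref{order}. Six applications of Lemma~\ref{exposure} show that the operations of type~(i) delete total weight at most
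\[
6sn\Delta^4/M\leq\beta n\Delta^4/4.
\]
A pair $(e_0,e_3)$ is used in operation~(ii) at most once, and by condition~(2) that operation deletes weight at most $4s$. Since $\Delta^2\geq Mn$, the operations of type~(ii) delete total weight at most
\[
4s(n\Delta)^2\leq4sn\Delta^4/M\leq\beta n\Delta^4/4.
\]
Hence $w(\F^*)\geq\beta n\Delta^4/2$.

We now embed $H\sq K_2$. Choose $u$ such that $H-u$ is a forest. Joining $u$ to one vertex in each component of $H$ not containing $u$ creates no cycle, so we may assume that $H$ is connected.

Fix a rung $r$ that occurs as $e_0$ in a member of $\F^*$. For $0\leq j\leq3$, let $\Lambda_j$ be the set of rungs occurring as $e_j$ in members of $\F^*$ with $e_0=r$. We follow the steps of Proposition~\ref{growth} and assign to each vertex $v$ a rung $\varphi(v)\in\Lambda_{\lambda(v)}$, starting with $\varphi(u)=r$. At each step, let $W$ be the set of vertices in the rungs assigned so far. Then $|W|\leq2v(H)\leq s$.

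In a step of type~(a), put $j=\lambda(v')$. Take $L\in\F^*$ with $e_0=r$ and $e_j=\varphi(v')$. By (P1), some rung in $\Lambda_{j+1}$ is linked to $\varphi(v')$ and avoids $W$. We assign it to $v$.

In a step of type~(b), take $L\in\F^*$ with $e_0=r$ and $e_3=\varphi(v')$. By (P2), there is a ladder $(r,f_1,f_2,\varphi(v'))\in\F^*$ in which $f_1$ and $f_2$ avoid $W$. These two rungs are disjoint from each other. Set $\varphi(v)=f_2$, and set $\varphi(x)=f_1$ if $x$ exists.

In both cases, all edges of $H$ added in the step are sent to linked pairs. Lemma~\ref{rungs} completes the proof.
\end{proof}

\subsection{Weight Estimates}

It remains to find a family to which Proposition~\ref{key} applies. Call a ladder \emph{regular} if its eight vertices are distinct and
\begin{align}
M\leq c(a_1,a_2)&\leq\min\{c(b_0,b_1),\,c(b_2,b_3)\},\label{R1}\\
c(a_1,a_2)&\geq\max\{c(a_0,a_2),\,c(a_1,a_3)\}.\label{R2}
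\end{align}
Regular ladders are wide. Reversing the order of the rungs preserves both regularity and weight.

\begin{lemma}\label{pinned}
For all rungs $e,e'$ and every vertex $x$, the regular ladders with $e_0=e$, $e_3=e'$ and $x\in\{a_1,b_1,a_2,b_2\}$ have total weight at most $4$.
\end{lemma}

\begin{proof}
The vertices $a_0,b_0,a_3,b_3$ are fixed. By reversal, it suffices to show that each of the cases $b_1=x$ and $a_1=x$ contributes at most $1$. In a regular ladder,
\begin{equation}\label{chain}
c(a_1,a_3)\leq c(a_1,a_2)\leq c(b_0,b_1).
\end{equation}

Suppose that $b_1$ is fixed. By~\eqref{chain}, replacing $c(a_1,a_2)$ with $c(a_1,a_3)$ in~\eqref{weight} does not decrease the weight. The total is therefore at most
\[
\sum_{a_1\in N(b_0,b_1)}\ \sum_{b_2\in N(a_1,a_3)}\ \sum_{a_2\in N(b_2,b_3)}
\frac1{c(b_0,b_1)\,c(a_1,a_3)\,c(b_2,b_3)}\leq1.
\]

Suppose that $a_1$ is fixed. This time we use~\eqref{chain} to replace $c(b_0,b_1)$ with $c(a_1,a_3)$. The total is at most
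\[
\sum_{b_2\in N(a_1,a_3)}\ \sum_{a_2\in N(b_2,b_3)}\ \sum_{b_1\in N(a_1,a_2)}
\frac1{c(a_1,a_3)\,c(b_2,b_3)\,c(a_1,a_2)}\leq1.\qedhere
\]
\end{proof}

The codegrees of $G$ may range over many scales, and sorting them into dyadic classes would lose logarithmic factors. We compare them by rank instead.

\begin{lemma}\label{mass}
The regular ladders have total weight at least $\beta n\Delta^4$.
\end{lemma}

\begin{proof}
\textbf{Step 1: orienting the edges.}
For an ordered pair $(x,y)$ of adjacent vertices, list the numbers $c(x,z)$, $z\in N(y)$, in non-increasing order. Let $\tau(x,y)$ be the entry in position $\lceil\varepsilon\Delta\rceil$. It exists because $y$ has degree at least $\gamma\Delta\geq\varepsilon\Delta$. Then
\begin{equation}\label{quantile}
\begin{aligned}
|\{z\in N(y):c(x,z)\geq\tau(x,y)\}|&\geq\varepsilon\Delta,\\
|\{z\in N(y):c(x,z)>\tau(x,y)\}|&<\varepsilon\Delta.
\end{aligned}
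\end{equation}
Orient each edge of $G$ so that $b\to a$ implies $\tau(b,a)\geq\tau(a,b)$. As $e(G)\geq\gamma n\Delta/2$, the Cauchy--Schwarz inequality gives at least $\gamma^2n\Delta^2/4$ ordered triples $(a_1,b,a_2)$ with $b\to a_1$ and $b\to a_2$. Here $a_1=a_2$ is allowed. Call such a triple \emph{good} if
\[
M\leq c(a_1,a_2)\leq\min\{\tau(a_1,b),\tau(a_2,b)\}.
\]
The first inequality fails for at most $Mn^2\leq\gamma^2n\Delta^2/16$ triples, by~\eqref{host}. The second fails for at most $2\varepsilon n\Delta^2=\gamma^2n\Delta^2/16$ triples, by~\eqref{quantile}. So there are at least $\gamma^2n\Delta^2/8$ good triples.

For a good triple and $i\in\{1,2\}$, the orientation gives $c(a_1,a_2)\leq\tau(b,a_i)$. Hence, by~\eqref{quantile},
\begin{equation}\label{outer}
|\{z\in N(a_i):c(b,z)\geq c(a_1,a_2)\}|\geq\varepsilon\Delta.
\end{equation}

\medskip\noindent
\textbf{Step 2: condition~\eqref{R1}.}
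A \emph{core} is a tuple $(a_1,a_2,b_0,b_1,b_2,b_3)$ with $b_1,b_2\in N(a_1,a_2)$, $b_0\in N(a_1)$ and $b_3\in N(a_2)$. It extends to a ladder by an arbitrary choice of $a_0\in N(b_0,b_1)$ and $a_3\in N(b_2,b_3)$. All these extensions have the same weight, and their total weight is $1/c(a_1,a_2)$. We call this the weight of the core.

Let $g(a_1,a_2)$ be the number of vertices $b$ for which $(a_1,b,a_2)$ is good. Choose $b_1$ and $b_2$ among these vertices. By~\eqref{outer}, there are then at least $(\varepsilon\Delta)^2$ choices of $(b_0,b_3)$ for which~\eqref{R1} holds. Summing over ordered pairs of positive codegree, and using $\sum c(a_1,a_2)\leq n\Delta^2$, we see that the cores satisfying~\eqref{R1} have total weight at least
\[
\varepsilon^2\Delta^2\sum\frac{g(a_1,a_2)^2}{c(a_1,a_2)}
\geq\varepsilon^2\Delta^2\,\frac{\bigl(\sum g(a_1,a_2)\bigr)^2}{\sum c(a_1,a_2)}
\geq\frac{\varepsilon^2\gamma^4}{64}\,n\Delta^4=4\eta n\Delta^4.
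\]

\medskip\noindent
\textbf{Step 3: condition~\eqref{R2}.}
Call a walk $aba'b'$ \emph{low} if
\begin{equation}\label{low}
|\{z\in N(b,b'):c(a,z)\leq c(a,a')\}|\leq\eta\,c(b,b').
\end{equation}
For fixed $a,b,b'$, at most an $\eta$-fraction of the vertices $a'\in N(b,b')$ give a low walk. Indeed, among those that do, take one that maximizes $c(a,a')$. The corresponding set in~\eqref{low} contains all of them. Thus there are at most $\eta n\Delta^3$ low walks.

The cores with a given walk $a_1b_2a_2b_3$ have total weight at most $\Delta$, since the sum over $b_1$ cancels the weight and $b_0$ has at most $\Delta$ choices. The same holds for a given walk $a_2b_1a_1b_0$. Discard every core in which one of these two walks is low. The remaining cores that satisfy~\eqref{R1} have total weight at least $2\eta n\Delta^4$.

For each remaining core, more than an $\eta$-fraction of the choices of $a_3$ satisfy $c(a_1,a_3)\leq c(a_1,a_2)$. Likewise, more than an $\eta$-fraction of the choices of $a_0$ satisfy $c(a_0,a_2)\leq c(a_1,a_2)$. These two choices are independent. Hence the ladders satisfying~\eqref{R1} and~\eqref{R2} have total weight at least $2\eta^3n\Delta^4=2\beta n\Delta^4$.

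\medskip\noindent
\textbf{Step 4: repeated vertices.}
All the ladders just found are wide. Apply Lemma~\ref{exposure} to each of the last seven positions, prescribing the set of earlier vertices. The wide ladders with a repeated vertex have total weight at most
\[
(1+2+\dots+7)\,n\Delta^4/M=28n\Delta^4/M\leq\beta n\Delta^4.
\]
Removing them leaves regular ladders of total weight at least $\beta n\Delta^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $s=2h$, $M=56h/\beta$ and $C=C_0\sqrt{56/\beta}$. By~\eqref{findhost}, a graph on $n$ vertices with at least $C\sqrt h\,n^{3/2}$ edges contains an $M$-host $G$. By Lemmas~\ref{mass} and~\ref{pinned}, the regular ladders of $G$ satisfy conditions~(1) and~(2) of Proposition~\ref{key}. Therefore $G$ contains $H\sq K_2$.
\end{proof}

\section{Prisms over Subdivisions}

\subsection{Upper Bounds}

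Conlon, Janzer and Lee~\cite{CJL} embed subdivisions by fixing the second vertex of many paths and finding a complete bipartite pattern among their ends. We use the same idea with rungs.

\begin{proof}[Proof of Theorem~\ref{subdivision}]
The lower bound holds because $H\sq K_2$ contains $C_4$. For the upper bound, let $h=v(H)$ and $s=2h$, and choose
\[
M>\max\bigl\{56h/\beta,\ 8h^2(2/\beta)^{h^2}\bigr\}.
\]
By~\eqref{findhost}, it suffices to embed $H\sq K_2$ in an $M$-host $G$. Apply Proposition~\ref{key} to the regular ladders of $G$ to obtain $\F^*$. Since there are at most $n\Delta$ rungs, we can fix $e_1=(a_1,b_1)$ so that the members of $\F^*$ with this rung $e_1$ have total weight at least $\beta\Delta^3/2$.

Let $X$ be the set of rungs $e_0$ occurring in these ladders, and let $Y$ be the set of pairs $(e_2,e_3)$ occurring in them. Define measures on $X$ and $Y$ by
\[
\mu(e_0)=\frac1{\Delta\,c(b_0,b_1)},\qquad
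\nu(e_2,e_3)=\frac1{\Delta^2\,c(a_1,a_2)\,c(b_2,b_3)}.
\]
For $\mu$, choose $b_0\in N(a_1)$ and then $a_0\in N(b_0,b_1)$. For $\nu$, make the last four choices in~\eqref{order}. Summing as in Lemma~\ref{exposure} shows that both measures have total mass at most $1$. It also shows that each of $a_0,b_0,a_3,b_3$ takes any given value on a set of mass at most $1/M$. Add one dummy point to each of $X$ and $Y$ to make $\mu$ and $\nu$ probability measures.

Call $e_0\in X$ and $(e_2,e_3)\in Y$ \emph{compatible} if $(e_0,e_1,e_2,e_3)\in\F^*$. Dummy points are compatible with nothing. As $w(L)=\Delta^3\mu(e_0)\nu(e_2,e_3)$, a random pair is compatible with probability at least $\beta/2$.

Sample $h$ points from $\mu$ and $h$ points from $\nu$, all independently. By two applications of Jensen's inequality, all $h^2$ pairs are compatible with probability at least $(\beta/2)^{h^2}$. Each non-dummy sample has an end rung, namely $e_0$ or $e_3$. The probability that two of these end rungs share a vertex is at most
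\[
\binom{2h}2\frac4M\leq\frac{8h^2}M<(\beta/2)^{h^2}.
\]
So there are pairwise disjoint rungs $f_1,\dots,f_h,f'_1,\dots,f'_h$ such that every $(f_i,f'_j)$ is the pair of end rungs of a member of $\F^*$.

Assign distinct rungs $f_i$ to one side of $F$ and distinct rungs $f'_j$ to the other. For each edge of $F$ in turn, apply (P2), taking $W$ to be the set of at most $2h$ vertices in the rungs assigned so far. This supplies rungs for the two vertices that subdivide the edge. By Lemma~\ref{rungs}, $G$ contains $H\sq K_2$.
\end{proof}

\subsection{Lower Bounds}

The construction below is the standard blow-up of a $C_4$-free graph, used for grids in~\cite{BJST}. Prisms over stars are studied in more detail in~\cite{Zhao}.

\begin{prop}\label{lower}
There is an absolute constant $c_0>0$ such that, if $H$ has a vertex of degree $t\geq1$ and $n>t$, then $\ex(n,H\sq K_2)\geq c_0\sqrt t\,n^{3/2}$.
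\end{prop}

\begin{proof}
Let $m=\lceil t/2\rceil$ and $N=\lfloor n/m\rfloor\geq2$. Take a $C_4$-free graph with $N$ vertices and $\Omega(N^{3/2})$ edges~\cite{ERS}. Replace each vertex by a class of $m$ copies, and each edge by a complete bipartite graph. The result has at most $n$ vertices and $\Omega(m^2N^{3/2})=\Omega(\sqrt t\,n^{3/2})$ edges.

A copy of $H\sq K_2$ would contain $t$ four-cycles $xx_iy_iy$ that pairwise share only the vertices $x$ and $y$. Every four-cycle in the blow-up has two opposite vertices in the same class. So for each $i$, either $y_i$ is in the class of $x$, or $x_i$ is in the class of $y$. This gives $t\leq2(m-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hexagon}]
The graph $\theta_{3,t}$ is bipartite and $C_4$-free, has FVN one, and has $2t+2$ vertices. It also has a vertex of degree $t$. Apply Theorem~\ref{main} and Proposition~\ref{lower}.
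\end{proof}

\section{Final Remark}

The order of magnitude of $\ex(n,C_{2\ell}\sq K_2)$ is now known for every $\ell\geq3$. Our argument gives no new information about the cube, which is the case $\ell=2$.

It is natural to replace $K_2$ by a tree $T$ with $m$ vertices. Let $\theta_{k,t}$ be the theta graph with $t$ paths of length $k\geq2$. Each path contributes $(k-1)m$ vertices and $km+(k-1)(m-1)$ edges to $\theta_{k,t}\sq T$. The ratio of edges to vertices exceeds $2$ exactly when $k\leq m$. In that case, for large $t$, the probabilistic deletion method gives a lower bound with exponent greater than $3/2$. This suggests the following question.

\begin{question}
Let $T$ be a tree with $m$ vertices, and let $H$ be a bipartite graph with FVN one and girth at least $2m+2$. Is $\ex(n,H\sq T)=O(n^{3/2})$?
\end{question}

The answer is positive for $m=1$ by~\cite{LY}, and for $m=2$ by Theorem~\ref{main}. For large $m$, the proof of Lemma~\ref{pinned} has no direct analogue, because a vertex in the middle of a long ladder is too far from both ends for codegrees alone to control the remaining choices.

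\end{document}
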